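# Energy Balance and Causal Structure of a Transient Black Object

Claude

*Autonomous unpublished manuscript*

**Abstract**

A singularity-free, spherically symmetric transient black object is constructed whose mass loss equals, at every retarded time, the quantum flux created by its own geometry. The flux is computed in the two-dimensional (Polyakov) approximation. For any large initial mass, the object evaporates according to Hawking's law and stores the partners of the Hawking quanta in a long interior tube. It then releases them slowly, and its mass tends to zero. The curvature, the quantum stress tensor and the blueshift of radial signals are bounded independently of the initial mass, so the outburst found in earlier models does not occur. The spacetime is globally hyperbolic and causally geodesically complete, with the conformal diagram of Minkowski spacetime. The purification time of the radiation asymptotically attains the known lower bound, including its constant, and no white hole forms.

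## 1 Introduction

If quantum effects prevent gravitational collapse from reaching a singularity, a trapped region can be a temporary feature of a spacetime with no event horizon [1, 2, 3]. Finch and Lindesay [4] called such geometries transient black objects. They constructed numerically an example with a timelike center and a Minkowski-like conformal diagram. Its mass loss is prescribed, and light held in the interior escapes in a sharp pulse when the trapped region vanishes.

However, a dynamic geometry also creates particles, and it should not radiate more energy than it possesses. Frolov and Zelnikov [5] computed this radiation for nonsingular evaporating metrics and found an exponentially large outburst from the inner horizon. A redshift factor in the core removes the exponential, but the energy can still greatly exceed the initial mass. Finding a self-consistent model was posed as an open problem [6]. More recently, the quantum stresses in transient geometries were found to grow exponentially in time at an ordinary inner horizon, and as a power at a degenerate one [7]. Regular evolutions with back-reaction have been obtained numerically in two-dimensional dilaton gravity, but only for microscopic masses [8].

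Energy conservation also limits how quickly the radiation can be purified [9, 10]. Bianchi, Brandsema, Czuprynski and Paraizo [11] obtained a sharp bound at lightlike infinity. They left the bulk geometry unspecified, and interpreted the purifying stage as evidence of a white hole remnant.

The approximation used here is that of [5, 7, 10, 11], in units $G=c=1$. Suppose that the radial ray reaching $\mathscr I^+$ at retarded time $u$ left $\mathscr I^-$ at advanced time $p(u)$. Then $N$ massless scalar fields, initially in their vacuum, carry away the flux [12]

$$\mathcal F=-2\epsilon\{p,u\}=\epsilon\,(k^2+2k'),\qquad k=-\frac{p''}{p'},\qquad \epsilon=\frac{N\hbar}{48\pi},\tag{1.1}$$

where $\{p,u\}=p'''/p'-\tfrac32(p''/p')^2$.

**Result.** There are numerical constants $\epsilon_0$ and $C$ such that, for every length $\ell$ with $\epsilon\le\epsilon_0\ell^2$ and every mass $M_0\ge C\ell$, there is a smooth spherically symmetric metric on $\mathbb R^4$ with the following properties.

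- **(A)** It is globally hyperbolic and causally geodesically complete, and has the Minkowski conformal diagram. Its trapped spheres fill a bounded region, and it has no anti-trapped spheres.
- **(B)** A black object of mass $M_0$ forms, and its mass $m$ decreases by Hawking's law to $M_1=10\ell$. There is a core of radius $\max\{3\ell,(2m\ell^2)^{1/3}\}$ during these stages and $50\ell$ afterwards. Outside the core, the Einstein tensor is that of positive-energy null dust during accretion. It is $O(\epsilon/m^2r^2)$ near the evaporating object, and the metric is exactly outgoing Vaidya farther out.
- **(C)** The Bondi mass satisfies $M'(u)=-\mathcal F(u)$ for all $u$, with $M(-\infty)=M_0$ and $M(+\infty)=0$. The negative part of $\mathcal F$ has integral at most $C\epsilon/\ell$.
- **(D)** At every point there is an orthonormal frame in which the Riemann components are at most $C/\ell^2$, and those of the two-dimensional quantum stress tensor are at most $C\epsilon/\ell^2$. In that frame, no radial signal from $\mathscr I^-$ is blueshifted by more than a factor $C$.
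- **(E)** After the Hawking stage, the radiation is purified in the time

$$\tau=\frac{4M_0^4}{\epsilon M_1}\left[1+O\!\left(\frac{\epsilon}{\ell^2}+\frac{\ell}{M_0}\right)\right],\tag{1.2}$$

whose leading term is the lower bound of [11].

Several ingredients come from earlier work. Remnants with a long interior were proposed in [13], and their slow discharge was discussed in [14, 15]. The joining of ingoing and outgoing Vaidya regions follows [3, 16], and the regularization of the mass term is of the type used in [3].

The paper is arranged as follows. Section 2 defines the geometry, leaving the Bondi mass and one parameter undetermined. Section 3 fixes both by solving the energy balance, which establishes (B) and (C). Section 4 establishes (A), and Section 5 establishes (D) and (E).

## 2 A Transient Black Object with a Storage Tube

The unit of length will be $\ell=1$, and $\beta\equiv\epsilon/16$. Constants implied by $O(\cdot)$, $\lesssim$ and $\asymp$ are independent of $M_0$, of $\epsilon$, and of the parameter $\lambda$ introduced below. Throughout, $\epsilon$ and $1/M_0$ are assumed sufficiently small.

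### 2.1 Form of the metric

Fix a smooth non-decreasing function $b$ that vanishes for $s\le0$, equals 1 for $s\ge1$, and satisfies $b(s)+b(1-s)=1$. Define

$$g(s)=\int_{-\infty}^s b,\qquad h(s)=s-g(s-1).$$

Thus $g(s)=s-\frac12$ for $s\ge1$, while $h(s)=s$ for $s\le1$ and $h(s)=\frac32$ for $s\ge2$.

The *inner metric* is

$$ds^2=-F\,dv^2+2\,dv\,dx+r^2d\Omega^2,\qquad x\ge-L(v),\tag{2.1}$$

with

$$F=e^{-\Theta}\Big\{[1-b(x-2)]F_0+b(x-2)\big[1-x^2h(2m/x^3)\big]\Big\},\tag{2.2}$$

$$\Theta=g(4-x)-g(4-x-a),\qquad r=h(x+L)+g(x-1),\qquad L'=\tfrac12(1-e^{-a}F_0).\tag{2.3}$$

The functions $m(v)$, $F_0(v)$ and $a(v)$ control the evolution. They will be chosen so that $a\ge-1$ and $L\ge\max(a,0)$, with $a\ne0$ only when $m=0$ and $F_0=1$. Several features follow directly:

- For $x\ge2$ one has $r=x$. If $a=0$ and $x\ge\max\{3,(2m)^{1/3}\}$, the metric is ingoing Vaidya with mass $m$.
- The zone $x\le2-a$ will be called the *tube*. There $F=e^{-a}F_0$, so with $\xi=x+L$ the radial metric is $-dv^2+2\,dv\,d\xi$. Outgoing rays are lines of constant $T=v-2\xi$, and they neither converge nor diverge from one another.
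- The tube contains the zone $\xi\le2$. For $\xi\le1$ one has $r=\xi$, so the center $\xi=0$ is timelike and has a flat neighborhood. Elsewhere $r\ge1$. For $\xi\ge2$ and $x\le1$ the radius is the constant $\frac32$.
- If $m=a=L=0$ and $F_0=1$, the metric is Minkowski.

Put $Z=F/2$. The future-directed radial null vectors are $n=-\partial_x$ and $D=\partial_v+Z\partial_x$, and

$$r_x=1-b(\xi-1)+b(x-1)\ge0,\qquad Dr=\tfrac12[1-b(\xi-1)]+b(x-1)Z.\tag{2.4}$$

No sphere is anti-trapped, and a sphere can be trapped only where $x>1$ and $F<0$.

### 2.2 Accretion

For $v\le M_0$, take $a=0$ and

$$F_0=1-2b(v),\qquad m=10\,b(v)+(M_0-10)\,b\!\left(\frac{v-1}{M_0-1}\right),\tag{2.5}$$

with $L=0$ for $v\le0$. The spacetime is initially flat, and $0\le m'\lesssim1$. Outside the core the source is null dust satisfying the dominant energy condition. For $v\ge1$ one has $F_0=-1$ and $L=v-\frac12$, so the tube lengthens steadily.

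### 2.3 Evaporation

Let $\bar m(v)$ equal $M_0$ for $v\le6M_0$ and satisfy

$$\bar m'=-\frac{\beta}{\bar m^2}\,b(v/M_0-6)\,b(v_1+1-v),\qquad \bar m(v_1)=10.\tag{2.6}$$

The second condition defines $v_1\asymp M_0^3/\epsilon$. Between $7M_0$ and $v_1$ this is Hawking's law, with flux $\epsilon\kappa^2$ and $\kappa=1/4\bar m$. For each $j\ge1$, $|\bar m^{(j)}|\lesssim\epsilon\,\bar m^{-1-j}$.

For $v\ge M_0$ set

$$m=\bar m\,b(v_1+1-v),\qquad F_0=1-2b(v_1+1-v),\tag{2.7}$$

keeping $a=0$ until $v_1+1$. For $1\le v\le v_1$, the spheres with $2\le x<2m$ are trapped and those with $x>2m$ are not. At $v_1+1$ one has $F\equiv1$, and $F$ remains positive afterwards.

A ray crossing $x=2$ at a time $v\in[1,v_1]$ enters the tube with $T=-v-3$. It is therefore convenient to define

$$\hat m(T)=\bar m(-T-3),\qquad T_1=-v_1-3.$$

The value of $T$ at the edge of the tube is

$$T_e=v-2L-4+2a.$$

While $a=0$ it obeys $T_e'=F_0$. Hence $T_e\le T_1$ on $[v_1,v_1+1]$, with equality at both ends, and $T_e<0$ on $[0,v_1+1]$.

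### 2.4 Decay of the remnant

For $v\ge v_1+1$ the remaining control will be $a=A(T_e)$. By (2.3), this amounts to the equation

$$\frac{dT_e}{dv}=\frac{e^{-A(T_e)}}{1-2A'(T_e)}.\tag{2.8}$$

The function $A$ depends on a parameter $\lambda\in[10/M_0^2,\,30/M_0^2]$. With $\theta=1/100$, first form the continuous function of $T$ which:

- vanishes until $T_1+2$;
- rises with slope $\theta$ until it meets $-\ln(\lambda\hat m(T))$, at a point $T_*=T_1+O(\ln M_0)$;
- follows $-\ln(\lambda\hat m(T))$ until $T=2$;
- falls with slope $-\theta$ to the value $-1$, and stays there;
- climbs with slope $\theta$ to zero, and stays there.

Then $A$ is the convolution of this function with a fixed non-negative mollifier supported in $[-1,1]$. It satisfies

$$|A'|\le\theta,\qquad -1\le A\le2\ln M_0,\qquad \int|A'|e^{-A}dT\lesssim1.\tag{2.9}$$

The length $L$ grows while $a>0$, so $L\ge v_1-\frac12>a$ during that period. It then decreases at the constant rate $(e-1)/2$ while $a=-1$, and the final climb lowers it by a fixed amount. There is thus exactly one starting point for the climb which leaves $L=0$, and this point will be chosen. It depends continuously on $\lambda$. After the climb, the inner metric is Minkowski.

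### 2.5 The exterior

At large radius the inner metric must be replaced by outgoing radiation. Let $\mathcal E$ be the region $v\ge M_0$, $x\ge4\bar m(v)$. It is bounded by part of the ingoing ray $v=M_0$ and by the timelike curve $\Gamma:\ x=4\bar m$. In $\mathcal E$ one has $r=x$ and $F\ge\frac12$.

Every outgoing ray enters $\mathcal E$ exactly once. Label these rays by $u$, let $r_0(u)$ be the radius of entry, and write $\partial_vu=e^{-\gamma}$. The inner metric becomes

$$-e^{2\gamma}F\,du^2-2e^\gamma du\,dr+r^2d\Omega^2,\qquad D\gamma=-Z_v/Z.\tag{2.10}$$

The label is fixed by requiring $\gamma=0$ on the boundary of $\mathcal E$, and $u=v-2r_*$ for $M_0\le v\le6M_0$, where $r_*=r+2M_0\ln(r/2M_0-1)$.

Let $u_0$ and $u_1$ label the rays crossing $\Gamma$ at $v=M_0$ and $v=v_1$. Then $r_0\asymp M_0+|u-u_0|$ for $u\le u_0$, and $r_0=4\bar m$ for $u\ge u_0$.

In $\mathcal E$, the metric of the model will be

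$$ds^2=-e^{2\tilde\gamma}f\,du^2-2e^{\tilde\gamma}du\,dr+r^2d\Omega^2,\qquad f=1-\frac{2\tilde m}{r},\tag{2.11}$$

$$\tilde\gamma=(1-\chi)\gamma,\qquad \tilde m=(1-\chi)m+\chi M(u),\qquad \chi=b(v/M_0-1)\,b(x/\bar m-4).\tag{2.12}$$

Here $v$ and $x$ are the functions of $(u,r)$ defined by the inner metric. The metric (2.11) joins smoothly to (2.1), which is retained outside $\mathcal E$.

The part of $\mathcal E$ with $\chi<1$ will be called the *collar*. It lies within $r_0\le r\le r_0+\bar m$. Beyond it the metric is outgoing Vaidya, with Bondi mass $M(u)$ and Bondi time $u$. The function $M(u)$ remains to be determined.

### 2.6 Transport along lightlike curves

Let $y$ be any label of the rays $dx/dv=Z$, so that $Dy=0$. With derivatives taken at fixed $v$, define

$$S=\{y,x\},\qquad P=ZZ_{xx}-\tfrac12Z_x^2,\qquad Q[y]=Z^2S+P.$$

Differentiating $Dy=0$ with respect to $x$ gives

$$D\ln|y_x|=-Z_x,\qquad DS+2Z_xS=-Z_{xxx},\tag{2.13}$$

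which are forms of the beam equations of [5]. Wherever $Z\ne0$ they imply

$$D\ln|Zy_x|=\frac{Z_v}{Z},\qquad DQ=2\frac{Z_v}{Z}Q+Z^2\partial_v\!\left(\frac{P}{Z^2}\right).\tag{2.14}$$

Thus $Zy_x$ and $Q$ are conserved in static regions. If $u$ is another label, with $u_x=\pm e^\psi/Z$, the chain rule for Schwarzian derivatives gives

$$Q[y]=e^{2\psi}\{y,u\}+Q[u],\qquad Q[u]=Z^2\left(\psi_{xx}-\tfrac12\psi_x^2\right)+ZZ_x\psi_x.\tag{2.15}$$

These identities also apply to the ingoing rays of (2.11), upon replacing $(v,x,Z)$ by $(u,r,-Y)$, where $Y=e^{\tilde\gamma}f/2$.

From now on, $y$ will be the value of $v$ at which an outgoing ray leaves the center, and $S$ and $Q$ will refer to this label unless another is indicated. The ingoing ray with inner time $v$ left $\mathscr I^-$ at some advanced time $w=W(v)$, where $W(v)=v$ for $v\le M_0$. Therefore $p(u)=W(y(u))$, and

$$\mathcal F=\mathcal F_0-2\epsilon\,y'(u)^2\,\{W,v\}\big|_{v=y(u)},\qquad \mathcal F_0\equiv-2\epsilon\{y,u\}.\tag{2.16}$$

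The term $\mathcal F_0$ depends only on the inner metric. The second term depends on the radiation already emitted.

## 3 Radiated Energy

### 3.1 Storage of the partners

Put $\nu=1+|F|$. It will first be shown that the inner metric satisfies

$$\nu\,(|S|+y_x^2)\lesssim1,\qquad |P|\lesssim\nu.\tag{3.1}$$

This subsection treats $v\le v_1+1$, and the next treats later times.

For $v\le0$, and at the center, $y_x=-2$ and $S=0$. On the unit intervals $[0,1]$ and $[v_1,v_1+1]$, $Z$ and its derivatives are bounded, so (2.13) preserves (3.1) up to a constant. For $1\le v\le v_1$ there are three zones, which rays can traverse only in the order listed.

*The zone $x\ge m$.* Here $Z=\frac12-m/x$, and $Z_x=m/x^2>0$. Hence $|y_x|$ decreases along rays, and

$$D|S|\le-\frac{2m}{x^2}\left(|S|-\frac3{x^2}\right).$$

This gives (3.1).

*The zone $2\le x\le m$.* Since $h(s)\ge\min(s,1)$, one has $Z\le-\frac12$. The function $H=x^2h(2m/x^3)$ satisfies $H\le\frac32x^2$ and $|\partial_x^jH|\lesssim Hx^{-j}$. Therefore $|Z_{xx}|\lesssim1$ and $Z_x^2\lesssim|Z|$, so that $|P|\lesssim|Z|$.

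The derivative $Z_v$ vanishes unless $x^3>m$. In that range,

$$|Z|\asymp m/x,\qquad|\partial_x^jZ|\lesssim m\,x^{-1-j},\qquad|\partial_x^jZ_v|\lesssim|m'|\,x^{-1-j}.$$

A ray entering the zone when the mass is $m_e$ crosses it within a time $2m_e$, during which $m\asymp m_e$. Let $\mu\lesssim1$ be the largest value of $|m'|$ during the crossing. Using $dv=|dx/Z|$, one finds

$$\int\left|\frac{Z_v}{Z}\right|dv\lesssim\mu,\qquad\int\left|Z^2\partial_v(P/Z^2)\right|dv\lesssim\mu\int_{x^3\gtrsim m_e}\frac{dx}{x^3}\lesssim\mu\,m_e^{-2/3}.$$

By (2.14), $|Zy_x|$ changes by a bounded factor, and

$$Q=Q_{\rm entry}\,[1+O(\mu)]+O(\mu\,m_e^{-2/3}).\tag{3.2}$$

The same estimates cover rays already in the zone at $v=1$. Since $S=(Q-P)/Z^2$, the bounds (3.1) follow.

*The tube.* Here $S$ and $y_x$ are constant along rays, and $\nu\le2$.

A sharper estimate is needed during evaporation. A ray at $x\ge M_0$ when $v=M_0$ was never at less than half that radius during accretion, because $Z\le\frac12$. Equation (2.13) then gives

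$$|S|\lesssim M_0^2/x^4,\qquad |Q|\lesssim M_0/x^3\qquad(v=M_0,\ x\ge M_0).\tag{3.3}$$

For $M_0\le v\le v_1$, rays traced backwards cannot leave the band $m\le x\le10m$. In this band, compare $S$ with the Unruh value

$$S_0=-\frac1{8m^2}\left(1+\frac{4m}x+\frac{12m^2}{x^2}\right),$$

for which $Z^2S_0+P=-1/32m^2$. The difference obeys

$$D(S-S_0)+2Z_x(S-S_0)=-m'\,\partial_mS_0.$$

Since $2Z_x\ge1/50m$ and $m'\le0$, the quantity $\Delta=m^2|S-S_0|$ satisfies

$$D\Delta\le-\frac{\Delta}{50m}+O(\epsilon/m^3).$$

Together with (3.3), this yields in the band

$$Q=-\frac1{32m^2}\left[1+O\!\left(\frac\epsilon{m^2}+e^{-s}\right)\right],\qquad s(v)=\int_{M_0}^v\frac{dv}{50m}.\tag{3.4}$$

At $v=v_1+1$ the radial inner metric is flat, so $T=v-2\xi$ labels all the rays present. One has $\{y,T\}=S/4$, which equals $Q$ for a ray entering the tube during $[1,v_1]$. Rays with $T\ge0$ leave the center with $y=T$ and stay in the tube until the remnant decays. Applying (3.2) with $\mu\lesssim\epsilon/m_e^2$ to (3.4) gives the stored profile:

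$$\{y,T\}=\begin{cases}-\dfrac{1}{32\hat m^2}\left[1+O\!\left(\epsilon+e^{T/50M_0}\right)\right],&T_1\le T\le-4M_0,\\[2mm]0,&T\ge0.\end{cases}\tag{3.5}$$

For every $T$, both $\{y,T\}$ and $dy/dT$ are $O(1)$.

### 3.2 Release of the partners

For $v\ge v_1+1$ one has $Z=\frac12e^{-\Theta}$ and $P/Z^2=\frac12\Theta_x^2-\Theta_{xx}=O(1)$. In following the label $T$, it is permissible to regard $F$ as identically 1 at earlier times. Put $z=x+a$. Each ray leaves the tube, at $z=2$, when $T_e=T$.

For $2\le z\le4$, the definition (2.3) gives $|\Theta-a|\le1$, while (2.8) gives $|a'|\le e^{-a}/98$. Along a ray, therefore,

$$\frac{dz}{dv}=Z+a'\asymp e^{-a}\asymp\frac{dT_e}{dv}.$$

The ray crosses this interval while $T_e$ increases by at most a constant $C_1$. Define

$$\alpha(T)=\int_T^{T+C_1}|A'|\lesssim1.$$

During the crossing, $Z_v/Z$ and $\partial_v(P/Z^2)$ are $O(|a'|)$, and their integrals are $O(\alpha)$.

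For $z\ge4$ the function $\Theta=g(4-x)$ is static, and $Z$ increases along the ray to $\frac12$. The ray cannot return to $z<4$, since $Z\ge\frac12e^{-a-1}>|a'|$ there.

The ray leaves the tube with $|ZT_x|=e^{-A(T)}$ and $Q[T]=0$. By (2.14), at all subsequent times

$$|ZT_x|=e^{-A(T)+O(\alpha)},\qquad Q[T]=O\!\left(\alpha\,e^{-2A(T)}\right).$$

Because $Z\gtrsim e^{-A(T)}$ along the ray, $T_x$ and $\{T,x\}$ are bounded. The chain rule then extends (3.1) to all times. In particular, $y'(u)\lesssim1$ for all $u$.

For $x\ge5$ the inner metric is flat and $u=v-2x+{\rm const}$, so that

$$T'(u)=e^{-A+O(\alpha)},\qquad\{T,u\}=O(\alpha e^{-2A}),\qquad\mathcal F_0=-2\epsilon\left(T'^2\{y,T\}+\{T,u\}\right).\tag{3.6}$$

The energy carried by $\mathcal F_0$ after $u_1$ has the following contributions.

- Rays crossing $\Gamma$ during $[v_1,v_1+1]$ contribute $O(\epsilon)$, by (3.1) and (2.15).
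- The term $\{T,u\}$ contributes $O(\epsilon\int\alpha e^{-A}dT)=O(\epsilon)$, by (2.9).
- The remaining term is $-2\epsilon\int T'\{y,T\}\,dT$. The range $T\le T_*+1$ gives $O(\epsilon)$, because $e^{-A}$ decays exponentially there. The range $-4M_0\le T\le0$ gives $O(\epsilon\lambda M_0^2)=O(\epsilon)$.
- For $T_*+1\le T\le-4M_0$, one has $T'=\lambda\hat m\,[1+O(\epsilon)]$. By (3.5), the integrand is $(\beta\lambda/\hat m)[1+O(\epsilon+e^{T/50M_0})]$, and the exponential term contributes $O(\epsilon)$.

In the last range, $d\hat m/dT=\beta/\hat m^2$ except on an interval of length $O(M_0)$. The leading term is therefore $\lambda\int\hat m\,d\hat m+O(\epsilon)$. Since $\hat m(T_*+1)^3=10^3+O(\epsilon\ln M_0)$, it follows that

$$\int_{u_1}^\infty\mathcal F_0\,du=\tfrac12\lambda M_0^2+O(\epsilon+M_0^{-1}).\tag{3.7}$$

The same estimates show that $|\mathcal F_0|\lesssim\epsilon$ for $u\ge u_1$, and that its negative part has integral $O(\epsilon)$.

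### 3.3 Mass loss during evaporation

Rays with $u\le u_1$ have $y<0$, so for them $\mathcal F=\mathcal F_0$. The balance $M'=-\mathcal F$, with $M(-\infty)=M_0$, is then solved by a quadrature.

For $u\le u_0$ the collar is static in the inner metric, with $\gamma=0$ and $m=M_0$. Equations (2.15) and (3.3) give

$$|M'|\lesssim\epsilon M_0/r_0^3,\qquad|M-M_0|\lesssim\epsilon M_0/r_0^2.\tag{3.8}$$

For $u\ge u_0$ and $v\le v_1$, rescale the coordinates by the value of $\bar m$ at which the ray enters $\mathcal E$. The passage through the collar then occupies a bounded region, in which $Z$ differs from a static function by $O(\epsilon/\bar m^2)$ together with its derivatives. Integrating (2.10) and its derivatives gives

$$|\partial^j\gamma|\lesssim\epsilon\,\bar m^{-2-j},\qquad|\partial^j\chi|\lesssim\bar m^{-j}.\tag{3.9}$$

These bounds hold in either coordinate system, and also for $u\le u_0$.

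On $\Gamma$, equations (2.15) and (3.4) now give

$$\mathcal F=\frac\beta{m^2}\left[1+O\!\left(\frac\epsilon{m^2}+e^{-s}\right)\right],\qquad\frac{du}{dv}=1+O(\epsilon/m^2).\tag{3.10}$$

The computed flux thus reproduces the assumed law (2.6). Subtract the two mass losses, and use

$$\int\frac{\epsilon^2}{m^4}\,dv\lesssim\frac\epsilon m,\qquad\int\frac{\epsilon\,e^{-s}}{m^2}\,dv\lesssim\frac\epsilon m.$$

The result is

$$|M-m|\lesssim\epsilon/m,\qquad M(u_1)=10+O(\epsilon).\tag{3.11}$$

The negative part of $\mathcal F$ has integral $O(\epsilon)$ up to $u_1$.

In the normalized null frame $e^{-\tilde\gamma}\partial_r,\ \partial_u-Y\partial_r$, each Einstein component of (2.11) is a combination, with bounded coefficients, of

$$\frac{\tilde m_u}{r^2},\quad\frac{\tilde m_r}{r^2},\quad\frac{\tilde m_{rr}}r,\quad\frac{\tilde\gamma_r}r,\quad\tilde\gamma_r^2,\quad\tilde\gamma_{rr},\quad\tilde\gamma_{ur}.\tag{3.12}$$

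By (3.8)–(3.11), these are $O(\epsilon/m^2r^2)$ in the collar for $v\le v_1$. Between the core and $\Gamma$, the only nonzero component is $G(D,D)=2m'/r^2$. For $v\ge v_1$ the collar lies within $r\le50$. This establishes (B).

### 3.4 Mass loss of the remnant

The second term in (2.16) must now be included. An outgoing ray needs an advanced time greater than 1 to travel from the center to $\Gamma$, and $du/dv\ge1$ on $\Gamma$. The term $\{W,v\}$ at $v=y(u)$ therefore depends only on $M$ at times earlier than $u-1$.

The balance is thus a delay equation. It can be integrated in unit steps, giving a unique smooth solution, for as long as the metric remains under control. Assume provisionally that, up to the time considered,

$$M\le11\quad(u\ge u_1),\qquad\int_{u_1}|M'|\,du\le17.\tag{3.13}$$

Then $\frac13\le f\le2$ and $Y\asymp1$ in $\mathcal E$.

The advanced time on $\mathscr I^-$ is the limit $w=\lim(u+2r_*)$, taken backwards along ingoing rays. By (3.8), $Y$ differs from its Schwarzschild value by $O(|u|^{-3})$ at early times, together with all its $r$-derivatives (here $M_0$ is fixed). The limit therefore exists and is smooth. Moreover, $Yw_r\to1$ and $Q[w]\to0$ as $u\to-\infty$ along each ray.

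Choose an interval $J$ of bounded length around $u_1$ containing all outgoing rays that meet the collar during $v_1\le v\le v_1+1$. On $J$, the derivatives of $\gamma$, $m$ and $\chi$ are bounded. After $J$, one has $\gamma=m=0$ and $\chi=\chi(r)$. Define

$$\sigma(u)=\begin{cases}\epsilon/r_0^2&\text{before }J,\\1+|M'|&\text{on }J,\\|M'|&\text{after }J,\end{cases}\qquad\bar\sigma=\sigma+\epsilon M_0^{-2}\,\mathbf 1_{u\le u_0}.$$

Differentiating (2.12), and using (3.8)–(3.11), gives throughout $\mathcal E$

$$|Y_u|\lesssim\sigma/r,\qquad\left|Y^2\partial_u(P/Y^2)\right|\lesssim\bar\sigma/r^3.\tag{3.14}$$

The extra term in $\bar\sigma$ accounts for the early collar, whose width $M_0$ is smaller than its radius.

Before $J$, the integrals $\int\sigma^2du$ and $\int\bar\sigma\,r_0^{-2}du$ are $O(1)$, because $\int\epsilon\,m^{-4}dv\lesssim1$. From $J$ onwards, $\int\sigma\,du\lesssim1$ by (3.13).

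Along an ingoing ray, $r$ grows at least linearly towards the past, so $1/r$ has bounded $L^2$ norm. The Cauchy–Schwarz inequality then gives $\int\sigma\,r^{-1}du\lesssim1$. Hence (2.14) implies

$$Yw_r\asymp1,\qquad|Q[w]|\lesssim\int\bar\sigma\,r^{-3}du\lesssim1.\tag{3.15}$$

On $\Gamma$ one has $W'=Yw_r$. Also, (2.15) gives $\{W,v\}=Q[w]-Q[v]$. Here $Q[v]=O(\sigma/r_0^2)$ by (3.9), and $Q[v]$ vanishes after $J$.

Now integrate (3.15) over the ingoing rays. At fixed $u$, the spacing of their labels $v$ is comparable to their spacing in $r$. Thus

$$W'\asymp1,\qquad|\{W,v\}|\lesssim1,\qquad\int|\{W,v\}|\,dv\lesssim\int du\int_{r_0}^\infty\frac{\bar\sigma}{r^3}\,dr\lesssim1.\tag{3.16}$$

Since $y'\lesssim1$, equation (2.16) yields

$$|\mathcal F-\mathcal F_0|\lesssim\epsilon,\qquad\int|\mathcal F-\mathcal F_0|\,du\lesssim\epsilon.\tag{3.17}$$

Together with (3.7) and (3.11), this improves (3.13) to

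$$M\le10+O(\epsilon),\qquad\int_{u_1}|M'|\,du\le15+O(\epsilon+M_0^{-1}).$$

The assumption (3.13) therefore never fails, and the solution exists for all $u$. Its final mass is

$$M(\infty)=10-\tfrac12\lambda M_0^2+O(\epsilon+M_0^{-1}).\tag{3.18}$$

It remains to show that $M(\infty)$ is continuous in $\lambda$, for fixed $M_0$ and $\epsilon$. At finite $u$, continuity follows from the stepwise construction. At late times, for all $\lambda$ in the allowed interval, $\mathcal F_0=0$ and $y=u+{\rm const}$.

Let $I(t)=\int_t^\infty|M'|\,du$. To estimate $I(2t)$ for large $t$, restrict the double integral in (3.16) to the ingoing rays that emerge after $2t$.

- The part with $u\ge t$ is $O(I(t))$.
- In the part with $u\le t$, one has $r\gtrsim2t-u$ and $\bar\sigma\lesssim1$, so it is $O(1/t)$.

Therefore

$$I(2t)\lesssim\epsilon\,[I(t)+1/t].$$

For small $\epsilon$, this shows that $I(t)\to0$ uniformly in $\lambda$, which proves the continuity.

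The expression (3.18) has opposite signs at the two ends of the allowed interval. There is consequently a value

$$\lambda=\frac{20}{M_0^2}\left[1+O(\epsilon+M_0^{-1})\right]\tag{3.19}$$

for which $M(\infty)=0$. This value will be used from now on. The bound on the negative part of $\mathcal F$ follows from Sections 3.2 and 3.3 and from (3.17), which completes (C).

## 4 Conformal diagram and completeness

Label each outgoing ray by $p$ and each ingoing ray by $w$. The center is the line $w=p$, and $p$ takes every real value. By (3.15), $w$ increases without bound along each outgoing ray. The radial geometry is therefore conformal to the entire half-plane $w\ge p$. Compactifying both coordinates with $\tanh$ gives the Minkowski triangle. Every outgoing ray reaches $r=\infty$ in the Vaidya region, so there is no event horizon.

Both $p$ and $w$ are monotonic on causal curves, and $t=(p+w)/2$ is a time function. A causal curve on which $t$ is bounded towards the future, or towards the past, remains in a compact set in that direction. This is impossible for an inextendible curve in a spacetime with a time function. The level sets of $t$ are thus Cauchy surfaces.

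By (2.4) and the positivity of $f$, trapped spheres occur only in a bounded part of $0<v<v_1+1$. There are no anti-trapped spheres.

Along a future-inextendible causal geodesic, $w\to\infty$ while $u$ is bounded below. The geodesic eventually remains in a region where (2.11) holds with $\tilde\gamma=0$ and $\tilde m=\chi M(u)$. This includes the late flat interior, where $\chi=0$.

With dots denoting affine derivatives, the energy $E=f\dot u+\dot r$ satisfies

$$\dot E=\tfrac12f_u\dot u^2,\qquad 0\le f\dot u\le2E,\qquad|\dot r|\le E.$$

The inequalities express that the geodesic is causal and future-directed. It follows that $|d\ln E|\lesssim|M'|\,du$, which is integrable. Thus $\dot u$ and $\dot r$ are bounded, and infinite affine parameter is needed to reach $w=\infty$.

Towards the past, a causal geodesic eventually remains in one of three regions:

- the flat region $v<0$, which is past complete;
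- the distant ingoing Vaidya region $0\le v\le M_0$, where the same argument applies with $v$ in place of $u$, because $\int m'\,dv$ is finite;
- the part $u\le u_0$ of $\mathcal E$, where $\tilde\gamma=0$ and $|f_u|\lesssim\sigma$ is integrable, so the argument again applies.

This establishes (A).

## 5 Quantum stresses and the recovery of information

### 5.1 Curvature, stresses and frequency shifts

In the inner region, use the orthonormal frame built from the null vectors $\sqrt\nu\,n$ and $D/\sqrt\nu$. In the Schwarzschild zone it differs by a bounded boost from the frame of observers falling from rest at infinity, which are the co-moving observers of [4].

Up to numerical factors, the Riemann components are

$$F_{xx},\qquad\frac{1-2r_xDr}{r^2},\qquad\frac{\nu\,r_{xx}}r,\qquad\frac{(Dr)_x}r,\qquad\frac{D^2r-Z_xDr}{\nu r}.\tag{5.1}$$

They vanish for $\xi\le1$. In the rest of the zone $x\le2$, one has $r\ge1$, while $F$ and the derivatives of $F$ and $r$ that appear are bounded. For $x\ge2$, the nonzero components reduce to

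$$F_{xx},\qquad(1-F)/x^2,\qquad Z_x/x,\qquad Z_v/\nu x.$$

These are bounded by (2.2) and the bounds on $H$ in Section 3.1.

In $\mathcal E$, use the frame of Section 3.3. The Riemann components are combinations of $\tilde m/r^3$ and the quantities (3.12), all of which are bounded.

The two-dimensional vacuum stress tensor $\mathcal T$ has trace $2\epsilon R^{(2)}$. On the affine tangent of a null line with parameter $\zeta$, its null component is $-2\epsilon\{q,\zeta\}$, where $q$ is whichever of $p$ and $w$ varies along that line [12]. In the inner region, $x$ is affine on ingoing rays and $\nabla_DD=Z_xD$. Hence $R^{(2)}=-F_{xx}$ and

$$\mathcal T(n,n)=-2\epsilon\left(S+y_x^2\,\{W,v\}|_{v=y}\right),\qquad\mathcal T(D,D)=2\epsilon\left(P+Z_{xv}-\{W,v\}\right).\tag{5.2}$$

Since $Z_{xv}$ is bounded, (3.1) and (3.16) show that the frame components $\nu\,\mathcal T(n,n)$ and $\mathcal T(D,D)/\nu$ are $O(\epsilon)$.

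In $\mathcal E$, put $\mathcal N=\partial_u-Y\partial_r$ and $K=\mathcal N\tilde\gamma-Y_r$. The two null components are

$$-2\epsilon\,e^{-2\tilde\gamma}\left(\{w,r\}-\tilde\gamma_{rr}+\tfrac12\tilde\gamma_r^2\right),\qquad\mathcal F+2\epsilon\left(\mathcal NK-\tfrac12K^2\right).$$

They are $O(\epsilon)$ by (3.15) and the bound $|\mathcal F|\lesssim\epsilon$.

Finally, a radial signal has a phase proportional to $w$ while ingoing, and to $p$ while outgoing. In the inner frame, its frequency is multiplied by $W'/\sqrt{2\nu}$ or by $\sqrt{\nu/2}\,W'|y_x|$, respectively. In $\mathcal E$ the factors are comparable to $w_r$ and $p'$. All four are bounded, which completes (D).

### 5.2 Entanglement of the radiation

The renormalized entanglement entropy of the radiation emitted before $u$ is [10]

$$S_{\rm rad}=-\frac N{12}\ln p'.$$

To estimate it at $u_1$, trace that ray backwards and put $d=x-2m$. For $M_0\le v\le v_1$, one has $Dd\ge d/8m$ wherever $d\ge0$. Since $d=20$ at $v_1$, the positive part $d_+$ satisfies $\int d_+\,dv/m\lesssim1$.

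Moreover, $Z_x\ge(1-d_+/m)/4m$ during this period, and $Z_x\ge0$ along the ray for $1\le v\le M_0$. Equation (2.13) therefore gives

$$-\ln p'(u_1)\ge\int_{M_0}^{v_1}\frac{dv}{4m}-O(1)\ge\frac{2(M_0^2-100)}\epsilon-O(1).\tag{5.3}$$

Let $u_2$ be the retarded time of the ray at whose label $T$ the function $A$ descends through zero. For $u\ge u_2$ one has $y=T$ and $-1\le A\le0$. By (3.6) and (3.16), $p'\asymp1$, so $S_{\rm rad}$ has returned to $O(N)$ and remains there. The purification time is defined as $\tau=u_2-u_1$.

In fact $S_{\rm rad}\to0$ as $u\to\infty$. At late times $y'=1$, while $|\ln W'|\lesssim\int\sigma\,r^{-1}du\to0$ by dominated convergence.

The time $\tau$ follows from (3.6). The ramps and the range $T\ge-4M_0$ contribute $O(M_0^2)$, so that

$$\tau=[1+O(\epsilon)]\int_{T_*+1}^{-4M_0}\frac{dT}{\lambda\hat m}+O(M_0^2)=\frac{M_0^2}{2\beta\lambda}\left[1+O(\epsilon+M_0^{-1})\right].$$

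Substituting (3.19) gives (1.2). At this moment $L=\frac12\tau\,[1+O(M_0^{-1})]$. The tube then shortens at the rate $(e-1)/2$, and disappears within a further time less than $\tau$.

The argument of [11] shows that this evaporation could not have been purified appreciably sooner. By (1.1), $2k'=\mathcal F/\epsilon-k^2$. If $k^2$ ever exceeded $\sup|\mathcal F|/\epsilon$, then $k$ would diverge in a finite time in one direction. Hence $k$ and $k'$ are $O(1)$.

The corrected mass $\mathcal M=M+2\epsilon k$ of [11, 17] obeys $\mathcal M'=-\epsilon k^2$, and equals $10+O(\epsilon)$ at $u_1$. Since $\mathcal M$ is bounded, $k^2$ is integrable and $k\to0$. Thus $\mathcal M$ decreases to zero and is never negative.

For any continuation beyond $u_1$ that keeps $\mathcal M\ge0$, the Cauchy–Schwarz inequality gives

$$(u-u_1)\,\mathcal M(u_1)\ge\epsilon\left[\ln\frac{p'(u)}{p'(u_1)}\right]^2.$$

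By (5.3), restoring $p'\asymp1$ requires at least the time $4M_0^4/\epsilon M_1$, up to the error displayed in (1.2). This establishes (E).

## 6 Conclusions

A transient black object has been constructed, for every large initial mass, which radiates exactly the energy that it loses. Its curvature, its two-dimensional quantum stresses and the blueshift of its radial signals obey bounds that do not grow with its mass or lifetime. The outburst of [5] and the growing stresses of [7] are therefore not necessary consequences of a long-lived transient trapped region.

In those models, outgoing rays accumulate on an inner horizon. Here the partners of the Hawking quanta enter a lengthening tube, in which their spacing stays fixed. They later leave with a redshift chosen to match the energy that remains. This attains the minimum purification time without any anti-trapped spheres, so the decreasing entropy of the radiation does not by itself imply a white hole.

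The result has definite limits. As in [3, 4, 5], the core is prescribed rather than derived from field equations, and it contains exotic stresses of order $\ell^{-2}$. The semiclassical energy balance is imposed exactly at lightlike infinity. Near the object, the Einstein tensor has been shown only to have the size of the Hawking stresses. The quantum fields are treated in the s-wave approximation without backscattering, and nonlinear stability has not been examined. Whether a dynamical theory of the core produces such a tube remains open.
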